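\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\bd}{{\bf d}}
\newcommand{\be}{{\bf e}}
\newcommand{\bi}{{\bf i}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bx}{{\bf x}}

\begin{document}
\title{Uniform expansion and moduli of stable representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract} We prove that a quiver with relations, over any field, admits uniform expander representations for a given slope function if and only if one of its moduli spaces of stable representations has dimension at least two. In this case the dimensions of the moduli spaces grow quadratically, and the algebra is strictly wild over the algebraic closure. Strict wildness alone does not imply expansion. For quivers without relations, we obtain uniform expanders along the multiples of every stable dimension vector on which the Euler form is negative.
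\end{abstract}
\maketitle
\parindent0pt
\parskip1ex

\section{Introduction}

A dimension expander is a tuple of linear operators which enlarges every subspace of at most half the dimension by a fixed factor. Such tuples were constructed in characteristic zero by Lubotzky and Zelmanov \cite{LZ}, and over all fields by Bourgain and Yehudayoff \cite{BY}. Viewing them as representations of generalized Kronecker quivers, Reineke \cite{REx} found the optimal factor over algebraically closed fields. Recently Jezernik and Reineke \cite{JR} showed that random tuples over finite fields come arbitrarily close to it.

In \cite{RQ}, Reineke defines expanders for arbitrary acyclic quivers by a quantitative form of slope stability. He proves that, over an algebraically closed field, a quiver is wild if and only if it has a uniform expander for \emph{some} slope function. Beyond generalized Kronecker quivers, his construction uses dimension vectors near the Perron--Frobenius eigenvector of the Cartan matrix, and a slope function tailored to them. This leaves open which slope functions, dimension vectors and fields allow expansion. The relation between expansion and wildness for general finite-dimensional algebras is raised in \cite[Section 7]{RQ}, where it is observed that the wild algebras of \cite{CKW} have too few stable representations to admit uniform expanders.

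Our main result, Theorem \ref{main}, decides existence for every quiver with relations, every slope function and every field: there is a uniform expander if and only if there is a two-parameter family of stable representations over the algebraic closure. Expansion at a single scale already implies the existence of expanders at all scales. The theorem also contains a dichotomy which does not mention expanders: the moduli spaces of stable representations either all have dimension at most one, or their dimensions grow quadratically.

We complement this in two ways. For quivers without relations, Theorem \ref{rays} produces expanders along the multiples of any stable dimension vector $\bd$ with $\langle\bd,\bd\rangle<0$. For general algebras, Theorem \ref{strict} shows that uniform expansion implies strict wildness, and that the converse fails. Thus a single surface of stable representations forces strict wildness. For moduli spaces on the tame side we refer to \cite{CC}.

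In the presence of relations, the general subrepresentations of \cite{Scho}, on which \cite{RQ} is based, are not available. We replace them by the general presentations of Derksen and Fei \cite{DF,Fei}; see \cite{MP} for a recent application of this theory to infinite families of bricks. Small factor representations of the cokernel of a general presentation cannot have low slope. On the other hand, by intersecting curves on a surface of stable representations, we show that some large factor representation does have low slope. An extremal factor representation is then an expander. This last step is analogous to the extraction of expanders from locally sparse graphs \cite{Kr}.

Section \ref{s2} contains the definitions and the statements of the results. Section \ref{s3} provides dimension counts for presentations, and Section \ref{s4} treats quivers without relations. In Section \ref{s5} we characterize uniform expansion by a property of presentations, which we derive from two-parameter families in Section \ref{s6}. Strict wildness is the subject of Section \ref{s7}. The proof of the main result is assembled in Section \ref{s8}.

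\section{Uniform expansion for quivers with relations}\label{s2}

Let $F$ be an arbitrary field with algebraic closure $K$. Let $Q$ be a finite quiver with vertex set $Q_0$ of cardinality $n$ and arrow set $Q_1$; oriented cycles are allowed. Let $A=FQ/J$ for an admissible ideal $J$. For $F=K$, this covers all finite-dimensional algebras up to Morita equivalence.

A representation over an extension field $E$ of $F$ is a finite-dimensional $A\otimes_FE$-module $V$. Its subrepresentations, its dimension vector ${\rm\bf dim}(V)\in\mathbb{N}Q_0$ and its total dimension $|V|$ are taken over $E$. Unless otherwise stated, $E=F$. We write $\bi$ for the coordinate vector of $i\in Q_0$, and $|\bd|=\sum_id_i$.

A \emph{weight} is a linear functional $\theta$ on $\mathbb{R}Q_0$. It is integral if all $\theta(\bi)$ are integers. Weights are evaluated on representations through their dimension vectors. We fix a slope function $\mu=\Theta/\kappa$, where $\Theta$ and $\kappa$ are weights and all $\kappa(\bi)$ are positive. Rescaling both, we assume $\kappa(\bi)\geq 1$, so that $|V|\leq\kappa(V)$. A non-zero representation $V$ is stable (resp.~semistable) if $\mu(U)<\mu(V)$ (resp.~$\mu(U)\leq\mu(V)$) for all subrepresentations $0\neq U\subsetneq V$. The following notions are due to \cite{RQ}.

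\begin{definition} Let $0<\delta<1$ and $\epsilon>0$. A non-zero representation $V$ is a $(\delta,\epsilon)$-expander if $\mu(U)<\mu(V)-\epsilon$ whenever $0\neq U\subset V$ and $\kappa(U)\leq\delta\kappa(V)$.

A family of representations of unbounded dimension is a uniform $(\delta,\epsilon)$-expander if all its members are $(\delta,\epsilon)$-expanders. It is a uniform expander if this holds for every $\delta$, with some $\epsilon=\epsilon(\delta)>0$. If such a family exists over $F$, then $(A,\mu)$ exhibits uniform expansion.
\end{definition}

Our expanders will satisfy a stronger condition. For $c>0$, we call $V\neq0$ a \emph{linear $c$-expander} if
\begin{equation}\label{linear}
\mu(V)-\mu(U)\geq c\cdot\frac{\kappa(V/U)}{\kappa(V)}\quad\text{for all }0\neq U\subset V.
\end{equation}
Equivalently, $\mu(V/U)-\mu(U)\geq c$ for all $0\neq U\subsetneq V$. Such a $V$ is stable, and it is a $(\delta,\epsilon)$-expander whenever $\epsilon<c(1-\delta)$.

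We will repeatedly express real weights through integral ones.

\begin{lemma}\label{approx} Let $\theta$ be a weight, $D$ a finite set of dimension vectors, and $N\geq 1$. Then $\theta=\sum_\nu c_\nu b_\nu$ for finitely many reals $c_\nu>0$ and integral weights $b_\nu$ such that, for all $\be\in D$, the value $b_\nu(\be)$ has the same sign as $\theta(\be)$, and is zero or of absolute value at least $N$. The $b_\nu$ can be chosen to span the annihilator of $D\cap\ker\theta$.
\end{lemma}

\begin{proof} The annihilator is a rational subspace, in which the weights with the prescribed signs form an open cone. Choose a simplex with rational vertices in this cone, containing $\theta$ in its interior, and multiply its vertices by a sufficiently divisible large integer.
\end{proof}

All varieties are taken over $K$, and a property holds for a general point if it holds on a dense open subset. Let $R_\bd$ be the variety of representations over $K$ of dimension vector $\bd$, with the base change action of $G_\bd=\prod_i{\rm GL}_{d_i}(K)$. The stable locus in $R_\bd$ is open. It depends only on the signs of $\Theta-\mu(\bd)\kappa$ on the dimension vectors $\be\leq\bd$, so it can be defined by an integral weight. By \cite{K}, it has a geometric quotient $M^\mu_\bd$, the moduli space of stable representations. The fibres of the quotient map are the isomorphism classes. They have dimension $\dim G_\bd-1$, because stable representations over $K$ have only scalar endomorphisms.

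We can now state the main result.

\begin{theorem}\label{main} For every field $F$, every algebra $A=FQ/J$ and every slope function $\mu$, the following are equivalent:
\begin{enumerate}
\item $(A,\mu)$ exhibits uniform expansion.
\item There is a uniform $(\delta,\epsilon)$-expander for one pair $(\delta,\epsilon)$.
\item There is $c>0$ such that, for all large $l$, there is a linear $c$-expander $V^{(l)}$ with $cl\leq|V^{(l)}|\leq l/c$.
\item $\dim M^\mu_\bd\geq 2$ for some $\bd$.
\item There is $c>0$ such that $\dim M^\mu_\bd\geq c|\bd|^2$ for infinitely many $\bd$.
\end{enumerate}
\end{theorem}

Suppose that $Q$ is acyclic and $A=FQ$, and let
$$\langle\bd,\be\rangle=\sum_{i\in Q_0}d_ie_i-\sum_{\alpha:i\to j}d_ie_j$$
be the Euler form. A non-empty $M^\mu_\bd$ then has dimension $1-\langle\bd,\bd\rangle$. So condition (4) asks for a dimension vector with $M^\mu_\bd\neq\emptyset$ and $\langle\bd,\bd\rangle<0$. Such a pair $(\mu,\bd)$ exists precisely when $Q$ is wild (see \cite[Theorem 5.2]{RQ}), which recovers \cite[Theorem 2.4]{RQ} and extends it to all fields. In this situation we can also prescribe the dimension vectors.

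\begin{theorem}\label{rays} Let $A=FQ$ for an acyclic quiver $Q$, and assume that $M^\mu_\bd\neq\emptyset$ and $\langle\bd,\bd\rangle<0$. Then there is $c>0$ such that linear $c$-expanders of dimension vector $k\bd$ exist for all $k\geq1$ if $F$ is infinite, and for all large $k$ if $F$ is finite.

For $F=K$, both assumptions are necessary for the existence of a uniform expander with dimension vectors $(k\bd)_{k\geq1}$.
\end{theorem}

Recall that an algebra is strictly wild if its module category receives a fully faithful exact linear functor from the representations of the Kronecker quiver with three arrows.

\begin{theorem}\label{strict} If $(A,\mu)$ exhibits uniform expansion, then $A\otimes_FK$ is strictly wild, by a functor whose non-zero values are semistable of one fixed slope. On the other hand, over every field there is a strictly wild algebra which exhibits uniform expansion for no slope function.
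\end{theorem}

The three theorems are proved in Sections \ref{s8}, \ref{s4} and \ref{s7}, respectively.

\section{General presentations}\label{s3}

We use the presentation spaces of \cite{DF}. Let $P_i$ and $I_i$ be the indecomposable projective and injective representations at the vertex $i$. Write an integral weight as $a=a^+-a^-$, where $a^\pm(\bi)=\max(\pm a(\bi),0)$. Put $P(a^\pm)=\bigoplus_iP_i^{a^\pm(\bi)}$, and define $I(a^\pm)$ in the same way. We regard
$$H_a=\Hom(P(a^-),P(a^+)),\qquad H'_a=\Hom(I(a^-),I(a^+))$$
as affine spaces over $K$, defined over $F$. Let $C_f$ be the cokernel of $f\in H_a$, and let $Y_g$ be the kernel of $g\in H'_a$. For any representation $X$, the spaces $\Hom(C_f,X)$ and $\Hom(X,Y_g)$ are the kernels of
\begin{align*}
\Hom(f,X)&:\Hom(P(a^+),X)\to\Hom(P(a^-),X),\\
\Hom(X,g)&:\Hom(X,I(a^-))\to\Hom(X,I(a^+)).
\end{align*}
Here $\Hom(P(a^\pm),X)$ and $\Hom(X,I(a^\pm))$ have dimension $a^\pm(X)$. In particular,
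\begin{equation}\label{index}\dim\Hom(C_f,X)\geq a(X).\end{equation}

If $\varphi:P(a^+)\to X$ has image $U$, then $f\mapsto\varphi f$ maps $H_a$ onto $\Hom(P(a^-),U)$ by projectivity. So $\varphi f=0$ is a linear condition on $f$ of codimension $a^-(U)$. Dually, if $\psi:X\to I(a^-)$ has image $W$, then $g\psi=0$ is a linear condition on $g$ of codimension $a^+(W)$. This leads to dimension counts of the kind used in \cite{CB,Scho}.

\begin{lemma}\label{count} Let $X$ be a representation over $K$ of dimension vector $\bd$, let $\be\leq\bd$, and put $r=\sum_ie_i(d_i-e_i)$.
\begin{enumerate}
\item The pairs $(f,\varphi)$, where $f\in H_a$ and $\varphi:C_f\to X$ has image of dimension vector $\be$, form a variety of dimension at most $\dim H_a+r+a(\be)$.
\item The pairs $(g,\psi)$, where $g\in H'_a$ and $\psi:X\to Y_g$ has image of dimension vector $\be$, form a variety of dimension at most $\dim H'_a+r-a(\be)$.
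\end{enumerate}
\end{lemma}

\begin{proof} The image $U$ of $\varphi$ varies in a product of Grassmannians of dimension $r$. Given $U$, the map $P(a^+)\to U$ varies in a space of dimension $a^+(\be)$. Given both, $f$ varies in a subspace of codimension $a^-(\be)$. The second statement is dual.
\end{proof}

Taking general fibres over $H'_a$ in (2), for the finitely many possible $\be$, gives the following weak form of \cite[Theorem 3.6]{Fei}, valid in any characteristic.

\begin{corollary}\label{upper} For fixed $X$ over $K$ and general $g\in H'_a$, we have
$$\dim\Hom(X,Y_g)\leq|X|^2+\max_W(-a(W)),$$
where $W$ runs over the factor representations of $X$.
\end{corollary}

The next lemma controls all factor representations of one cokernel simultaneously. Put $\gamma=|Q_1|+n+1$.

\begin{lemma}\label{sparse} For every integral weight $a$, there is $f\in H_a$, defined over $F$, such that every factor representation $W$ of $C_f$ over $F$ satisfies
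$$a(W)\geq-\gamma|W|^2.$$
If $F=K$, we can arrange in addition that every stable factor representation $W$ lies on an irreducible component of its moduli space of dimension greater than $-a(W)$.
\end{lemma}

\begin{proof} Only finitely many dimension vectors $\bw\neq0$ of factor representations of $P(a^+)$ have to be considered. Let $Z\subset R_\bw$ be locally closed and $G_\bw$-invariant. Consider the triples $(W,\varphi,f)$ with $W\in Z$, with $\varphi:P(a^+)\to W$ surjective, and with $\varphi f=0$. They form a variety of dimension at most $\dim Z+a(\bw)+\dim H_a$. The group $G_\bw$ acts freely on it without changing $f$. Hence, if
$$\dim Z-\dim G_\bw+a(\bw)<0,$$
then a general $C_f$ has no factor representation in $Z$.

This applies to $Z=R_\bw$ if $a(\bw)<-\gamma|\bw|^2$, since $\dim R_\bw\leq|Q_1||\bw|^2$. It also applies to the preimage of the open subset of $M^\mu_\bw$ where the local dimension is at most $-a(\bw)$. If $F$ is infinite, the $F$-points of $H_a$ are dense, and the lemma follows.

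If $F$ has $q$ elements, choose $f$ over $F$ uniformly at random. There are at most $q^{|Q_1||\bw|^2+a^+(\bw)}$ pairs $(W,\varphi)$ over $F$, and each satisfies $\varphi f=0$ with probability $q^{-a^-(\bw)}$. So the required inequality fails for some $W$ with probability at most
$$\sum_{\bw\neq0}q^{-(n+1)|\bw|^2}\leq\sum_{m\geq1}n^m2^{-(n+1)m}\leq\frac13,$$
and a suitable $f$ exists.
\end{proof}

To pass between fields, we use the following observation.

\begin{lemma}\label{descent} Let $E/F$ be an extension of finite degree $r$, and let $V$ be a representation over $F$. If $W$ is a subrepresentation (resp.~factor representation) of $(V\otimes_FE)^m$, then $r\cdot{\rm\bf dim}(W)$ is a sum of $rm$ dimension vectors of subrepresentations (resp.~factor representations) of $V$.
\end{lemma}

\begin{proof} Viewed over $F$, the representation $W$ has dimension vector $r\cdot{\rm\bf dim}(W)$, and $(V\otimes_FE)^m$ becomes $V^{rm}$. Consider the filtration of $W$ induced by $V\subset V^2\subset\ldots\subset V^{rm}$.
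\end{proof}

\section{The case of quivers without relations}\label{s4}

In this section we prove Theorem \ref{rays}; the later sections do not depend on it. Let $X$ be a stable representation over $K$ of dimension vector $\bd$, where $\langle\bd,\bd\rangle\leq-1$, and put $\theta=\Theta-\mu(\bd)\kappa$.

Apply Lemma \ref{approx} to the dimension vectors of subrepresentations of $X$, with $N=|\bd|^2+1$. We obtain $\theta=\sum_\nu c_\nu b_\nu$, where the $b_\nu$ span the annihilator of $\bd$, and $b_\nu(U)\leq-N$ for $0\neq U\subsetneq X$. Thus
$$\|\be\|=\sum_\nu c_\nu|b_\nu(\be)|$$
is a norm on $\mathbb{R}Q_0/\mathbb{R}\bd$. Call a representation $V$ with dimension vector in $\mathbb{Q}\bd$ \emph{balanced} if $b_\nu(U)\leq0$ for all $\nu$ and all $U\subset V$. In this case $-\theta(U)=\|{\rm\bf dim}(U)\|$.

For $0\leq\be\leq k\bd$, put $\eta=\kappa(\be)/\kappa(k\bd)$ and $m(\be)=k\eta(1-\eta)$. It suffices to find a balanced $V$ of dimension vector $k\bd$ such that
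\begin{equation}\label{goal}\|\be\|\geq c\cdot m(\be)\end{equation}
for the dimension vector $\be$ of each $0\neq U\subsetneq V$, with $c>0$ independent of $k$. Indeed, we then have
$$\mu(V)-\mu(U)=\frac{\|\be\|}{\eta k\kappa(\bd)}\geq\frac{c}{\kappa(\bd)}(1-\eta).$$

Write $\be=\eta k\bd+\bx$. Then $\bx$ lies in $\ker\kappa$, where $\|\cdot\|$ is a norm, and $\|\bx\|=\|\be\|$. So there is $B>0$, independent of $k$ and $\be$, such that
$$\langle\be,k\bd-\be\rangle=km(\be)\langle\bd,\bd\rangle-\eta k\langle\bd,\bx\rangle+\langle\bx,k\bd-\be\rangle\leq-km(\be)+Bk\|\be\|.$$
Call $\be\neq0,k\bd$ \emph{central} if $\|\be\|\leq m(\be)/(2B)$. Central vectors satisfy
\begin{equation}\label{central}\langle\be,k\bd-\be\rangle\leq-km(\be)/2<0.\end{equation}

\emph{Infinite fields.} We argue as in \cite[Section 3]{RQ}. The representations in the affine space $R_{k\bd}$ having a subrepresentation of dimension vector $\be$ form a closed subset, which is proper if $\langle\be,k\bd-\be\rangle<0$; see \cite{Scho}. In particular, being balanced is an open condition, and $X^k$ satisfies it by Lemma \ref{descent}. By (\ref{central}), a general representation is therefore balanced and has no subrepresentation of central dimension vector. As the $F$-points are dense, (\ref{goal}) holds over $F$ with $c=1/(2B)$.

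\emph{Finite fields.} Let $F$ have $q$ elements. As in \cite{JR}, we will estimate expected numbers of subrepresentations. To combine this with the condition of being balanced, we first show that this condition is not too rare.

A general $f_\nu\in H_{b_\nu}$ satisfies $\Hom(C_{f_\nu},X)=0$. Namely, by Lemma \ref{count} the pairs $(f,\varphi)$ with $\varphi\neq0$ form a variety of dimension at most $\dim H_{b_\nu}$, and $\varphi$ can be rescaled. For $V$ with dimension vector in $\mathbb{Q}\bd$, define
$$\Delta(V)=\prod_f\det\Hom(f,V),$$
where $f$ runs over the Galois conjugates over $F$ of all $f_\nu$. The factors are determinantal semi-invariants in the sense of \cite{SchoSI}. The polynomial $\Delta$ has coefficients in $F$ and is non-zero on $R_\bd$. For a short exact sequence with dimension vectors in $\mathbb{Q}\bd$, it is non-zero at the middle term if and only if it is non-zero at both end terms. If $\Delta(V)\neq0$, then $\Hom(C_{f_\nu},U\otimes_FK)=0$ for all $U\subset V$, so $V$ is balanced by (\ref{index}).

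For rational $j\geq0$ with $j\bd$ integral, let $p_j$ be the proportion of $F$-points of $R_{j\bd}$ at which $\Delta$ is non-zero; thus $p_0=1$. We have $p_k>0$ for all large integers $k$. Indeed, $\Delta$ is then non-zero at some point of $R_\bd$ over $\mathbb{F}_{q^k}$. Viewed over $F$, this representation has dimension vector $k\bd$, and after extension to $K$ it becomes the direct sum of its conjugates.

We claim that there is a constant $L>0$ such that
\begin{equation}\label{border}p_{j+j'}\geq q^{-Lj}p_{j'}\quad\text{whenever }p_j>0.\end{equation}
Fix $V'\in R_{j'\bd}$ over $F$ with $\Delta(V')\neq0$. Consider the $V\in R_{(j+j')\bd}$ having $V'$ as their upper left blocks, and let $z$ be the remaining entries. The matrices of an arrow in $V$ and in $V'\oplus0$ differ by a matrix of rank at most $2j|\bd|$. Paths have length less than $n$, so $\Hom(f,V)$ differs from a constant matrix by a matrix of rank $O(j)$ whose entries have degree less than $n$ in $z$. Expanding the determinant of this sum into products of minors shows that $\Delta(V)$ has degree at most $Lj$ in $z$, with $L$ independent of $j$, $j'$ and $V'$.

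Since $p_j>0$, this polynomial is non-zero at some block diagonal $F$-point. Reduce it modulo the $q$-th power relations of the variables, and choose a monomial of maximal degree in the result. This monomial involves at most $Lj$ variables, and it survives every specialization of the others. So $\Delta(V)\neq0$ for a proportion at least $q^{-Lj}$ of all $z$, which proves (\ref{border}). In particular, $p_k\geq q^{-Lk}$ for large $k$.

Now choose $V\in R_{k\bd}$ over $F$ uniformly at random, and put $M=2L+2$. The number of $e$-dimensional subspaces of $F^d$ is at most $4q^{e(d-e)}$. So the expected number of subrepresentations of dimension vector $\be$ is at most $4^nq^{\langle\be,k\bd-\be\rangle}$. By (\ref{central}), the probability that some central $\be$ with $m(\be)\geq M$ occurs is
$$O(k^nq^{-(L+1)k})=o(p_k).$$
Next, consider $\be=j\bd$ with $0<j<k$ and $m(\be)<M$. Then $j_0=\min(j,k-j)$ is less than $2M$, so it lies in a finite set of positive rationals independent of $k$. Conditionally on given subspaces forming a subrepresentation, this subrepresentation and the factor are independent and uniformly distributed. By (\ref{border}), the probability that $\be$ occurs and $\Delta(V)\neq0$ is therefore at most
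$$4^nq^{-j_0(k-j_0)}p_{j_0}p_{k-j_0}\leq4^nq^{-j_0(k-j_0)+Lj_0}p_k=o(p_k).$$

For large $k$, we thus find $V$ with $\Delta(V)\neq0$ in which neither kind of $\be$ occurs. Let $\be$ be the dimension vector of some $0\neq U\subsetneq V$. If $m(\be)\geq M$, then $\be$ is not central. If $m(\be)<M$, then $\be\notin\mathbb{R}\bd$. The image of $\mathbb{Z}Q_0$ in $\mathbb{R}Q_0/\mathbb{R}\bd$ is discrete, so in this case $\|\be\|\geq c_0>c_0m(\be)/M$ for a constant $c_0>0$. This proves (\ref{goal}).

\emph{Necessity.} The members of a uniform expander are stable. So if $F=K$ and there is one with dimension vectors $(k\bd)_{k\geq1}$, then $M^\mu_\bd$ and $M^\mu_{2\bd}$ are non-empty. From $\dim M^\mu_{2\bd}=1-4\langle\bd,\bd\rangle$ we get $\langle\bd,\bd\rangle\leq0$. In case of equality, both spaces are curves. The moduli space of semistable representations of dimension vector $2\bd$ (see \cite{K}) is irreducible and contains $M^\mu_{2\bd}$ as an open subset, so it is a curve too. But it contains the two-dimensional family of direct sums of two points of $M^\mu_\bd$, a contradiction. This finishes the proof of Theorem \ref{rays}.

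\section{Construction of uniform expanders from presentations}\label{s5}

We return to an arbitrary algebra $A=FQ/J$. The following property of a weight will replace negativity of the Euler form. It depends only on $A\otimes_FK$.

\begin{definition}\label{deficient} A weight $\theta$ is called deficient if there are $c>0$ and integral weights $a_l$ with $a_l/l\to\theta$ such that the following holds for all large $l$: for every $f\in H_{a_l}$, the cokernel $C_f$ has a factor representation $W$ over $K$ with $\theta(W)\leq-cl$.
\end{definition}

\begin{proposition}\label{construct} Assume that $\theta=\Theta-\tau\kappa$ is deficient for some $\tau\in\mathbb{R}$. Then condition (3) of Theorem \ref{main} holds. If $F=K$, the $V^{(l)}$ can be chosen on components of their moduli spaces of dimension at least $c'|V^{(l)}|^2$, for a constant $c'>0$.
\end{proposition}

\begin{proof} Let $c$ and $a_l$ be as in Definition \ref{deficient}. Choose $L>0$ with $\kappa(P(a_l^+))\leq Ll$ for all $l$, and put
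$$\sigma=\frac{c}{4L},\qquad\lambda=\frac{2\sigma}{Ll}.$$
Let $l$ be large, and choose $f\in H_{a_l}$ over $F$ by Lemma \ref{sparse}. The factor representation given by Definition \ref{deficient} is defined over a finite extension of $F$. By Lemma \ref{descent}, $C_f$ therefore has a factor representation $W_0$ over $F$ with $\theta(W_0)\leq-cl$. Since $\kappa(W_0)\leq Ll$, we have $\mu(W_0)\leq\tau-4\sigma$.

Let $V$ be a non-zero factor representation of $C_f$ over $F$ for which
$$\mu(V)+\lambda\kappa(V)$$
is minimal. Comparison with $W_0$ gives $\mu(V)\leq\tau-2\sigma$, that is, $\theta(V)\leq-2\sigma\kappa(V)$. For large $l$ we have $a_l(\bi)/l\leq\theta(\bi)+\sigma\kappa(\bi)$ for all $i$, and thus
$$a_l(V)\leq-\sigma l\kappa(V)\leq-\sigma l|V|.$$
By the choice of $f$, it follows that
$$\sigma l/\gamma\leq|V|\leq Ll.$$

Let $0\neq U\subsetneq V$. Comparing $V$ with the factor representation $V/U$ of $C_f$, we find $\mu(V/U)-\mu(V)\geq\lambda\kappa(U)$. Hence
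$$\mu(V)-\mu(U)=\frac{\kappa(V/U)}{\kappa(U)}\bigl(\mu(V/U)-\mu(V)\bigr)\geq\lambda\kappa(V/U)\geq\frac{2\sigma^2}{L\gamma}\cdot\frac{\kappa(V/U)}{\kappa(V)},$$
where the last step uses $\kappa(V)\geq\sigma l/\gamma$. So the representations $V^{(l)}=V$ satisfy (3).

In particular, $V$ is stable. If $F=K$, Lemma \ref{sparse} places it on a component of dimension greater than $-a_l(V)\geq\sigma l|V|\geq(\sigma/L)|V|^2$.
\end{proof}

Conversely, even expansion at a single scale yields a deficient weight.

\begin{proposition}\label{converse} If there is a uniform $(\delta,\epsilon)$-expander, then $\Theta-\tau\kappa$ is deficient for some $\tau\in\mathbb{R}$.
\end{proposition}

\begin{proof} Slopes are bounded. So we can pass to a subfamily of unbounded dimension whose slopes lie within $\epsilon/4$ of some $\tau_0$. Put $\tau=\tau_0-\epsilon/2$ and $\theta=\Theta-\tau\kappa$. Every member $V$ of the subfamily satisfies $\theta(V)\geq\frac\epsilon4\kappa(V)$, and
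\begin{equation}\label{small}\theta(U)\leq-\tfrac\epsilon4\kappa(U)\quad\text{for all }U\subset V\text{ with }\kappa(U)\leq\delta\kappa(V).\end{equation}
Define $a_l(\bi)=\lceil l\theta(\bi)\rceil$, and let $f\in H_{a_l}$. Then $f$ is defined over an extension $E/F$ of some finite degree $r$, and we regard $C_f$ as a representation over $E$. Choose a member $V$ with $\delta\kappa(V)\geq r\kappa(C_f)$.

Let $W$ be the factor of $C_f$ by the common kernel of all homomorphisms to $V_E=V\otimes_FE$. By (\ref{index}),
$$|W||V|\geq\dim\Hom(W,V_E)=\dim\Hom(C_f,V_E)\geq a_l(V)\geq\tfrac\epsilon4l|V|,$$
so $|W|\geq\epsilon l/4$. Moreover, $W$ embeds into a power of $V_E$. By Lemma \ref{descent}, $r\cdot{\rm\bf dim}(W)$ is a sum of dimension vectors of subrepresentations $U\subset V$. Each of them has $\kappa(U)\leq r\kappa(W)\leq\delta\kappa(V)$, so (\ref{small}) applies. Summing up gives
$$\theta(W)\leq-\tfrac\epsilon4\kappa(W)\leq-\epsilon^2l/16,$$
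and $W\otimes_EK$ is the required factor representation.
\end{proof}

\section{Two-parameter families of stable representations}\label{s6}

In this section all representations are over $K$. Our aim is:

\begin{proposition}\label{surface} If $\dim M^\mu_\bd\geq2$, then $\theta=\Theta-\mu(\bd)\kappa$ is deficient.
\end{proposition}

We fix an irreducible locally closed surface $S$ in the stable locus of $R_\bd$ which meets each isomorphism class in a finite set. To find one, choose an irreducible surface in $M^\mu_\bd$, take the closure of a closed point of the fibre over its generic point, and pass to a suitable open subset. We write $X_t$ for the representation given by $t\in S$.

Let $D$ consist of all dimension vectors $\be\leq\bd$ and all $\bi$, and put $N=|\bd|^2+4$. Call an integral weight $b$ \emph{adapted} if it has the same signs as $\theta$ on $D$, and its non-zero values on $D$ have absolute value at least $N$. Then $b(\bd)=0$, and $b(U)\leq-N$ for all $0\neq U\subsetneq X_t$. Such subrepresentations exist, since $|\bd|\geq2$ and simple representations are one-dimensional. Hence $b^+(\bd)=b^-(\bd)>0$. For adapted weights we also have $(b+b')^\pm=b^\pm+b'^\pm$. So the direct sum of elements of $H_b$ and $H_{b'}$ lies in $H_{b+b'}$, and likewise for $H'$.

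For adapted $b$, and for $f\in H_b$ and $g\in H'_b$, put
$$S_f=\{t\in S\mid\Hom(C_f,X_t)\neq0\},\qquad S^g=\{t\in S\mid\Hom(X_t,Y_g)\neq0\}.$$
These are the zero sets of $\det\Hom(f,X_t)$ and $\det\Hom(X_t,g)$.

\begin{lemma}\label{curves} Let $b$ be adapted, let $T\subset S$ be finite, and let $\Gamma\subset S$ be an irreducible locally closed curve. A general $f\in H_b$ has the following properties:
\begin{enumerate}
\item for every $t\in S_f$, the space $\Hom(C_f,X_t)$ is spanned by one surjection,
\item $S_f\cap T=\emptyset$,
\item $S_f\cap\Gamma$ is finite and non-empty.
\end{enumerate}
The same holds for $S^g$ and general $g\in H'_b$, with $\Hom(X_t,Y_g)$ spanned by one injection.
\end{lemma}

\begin{proof} Let $X$ be $X_t$ or $X_s\oplus X_t$, for fixed $s,t\in S$. In Lemma \ref{count} we always have $r\leq|\bd|^2$. This has two consequences.
\begin{itemize}
\item The $f$ admitting a map $C_f\to X$ whose image $U$ has $b(U)\leq-N$ form a set of codimension at least $4$.
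\item The $f$ admitting a surjection $C_f\to X$ form a set of codimension at least $\dim{\rm Aut}(X)$. Indeed, the pairs $(f,\varphi)$ form a variety of dimension at most $\dim H_b$, on which ${\rm Aut}(X)$ acts freely without changing $f$.
\end{itemize}
Let $U\subset X_s\oplus X_t$ satisfy $b(U)>-N$. Then its intersection with $X_s$ is $0$ or $X_s$, and its image in $X_t$ is $0$ or $X_t$. So $U$ is zero, or $X_s$, or the graph of a homomorphism $X_t\to X_s$, or all of $X_s\oplus X_t$.

Suppose that such a $U$ is the image of a map $(\varphi_1,\varphi_2)$ from $C_f$. The first three cases are impossible if $s=t$ and $\varphi_1,\varphi_2$ are linearly independent. They are also impossible if $X_s\not\simeq X_t$ and $\varphi_1,\varphi_2$ are both non-zero. In these two situations, ${\rm Aut}(X_s\oplus X_t)$ has dimension $4$ and $2$, respectively.

It follows that, for fixed $t$, the $f$ admitting a non-zero non-surjective map $C_f\to X_t$, or two independent maps, form a set of codimension at least $4$. As $\dim S=2$, this proves (1).

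Let $Z_t=\{f\in H_b\mid t\in S_f\}$. By the above, $Z_t\neq H_b$, which proves (2). Being the zero set of a homogeneous polynomial of degree $b^+(\bd)>0$, the set $Z_t$ is a hypersurface. We have also seen that $Z_s\cap Z_t$ has codimension at least $2$ if $X_s\not\simeq X_t$. The constructible set $\bigcup_{t\in\Gamma}Z_t$ thus contains infinitely many distinct irreducible hypersurfaces, so it contains a dense open subset of $H_b$. Hence $S_f\cap\Gamma$ is non-empty for general $f$. It is finite by (2), applied to one point of $\Gamma$.

The statements on $g$ follow by applying this to the opposite algebra, the dual representations $X_t^*$ and the weight $-b$.
\end{proof}

Every intersection point $t$ of two general curves $S_f$ and $S^g$ thus gives a non-zero homomorphism $C_f\to X_t\to Y_g$. The key estimate says that quadratically many of these are linearly independent.

\begin{lemma}\label{bezout} Let $a$ be a sum of $l$ adapted weights, and let $b$ be a sum of $k$ adapted weights. Then, for all $f\in H_a$ and all $g\in H'_b$,
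$$\dim\Hom(C_f,Y_g)\geq kl.$$
\end{lemma}

\begin{proof} We identify $\Hom(C_f,Y_g)$ with the space of $h\in\Hom(P(a^+),I(b^-))$ such that $hf=0$ and $gh=0$. The claimed inequality is thus a closed condition on $(f,g)$, and it suffices to prove it on a dense subset of $H=H_a\times H'_b$. We first construct the homomorphisms for suitable direct sums, and then deform.

Write $a=a_1+\ldots+a_l$ and $b=b_1+\ldots+b_k$ with adapted summands. By Lemma \ref{curves}(3), a general $S_f$ is non-empty and different from $S$, hence of pure dimension one. So we can successively choose $f_u\in H_{a_u}$, satisfying Lemma \ref{curves}(1), such that the $S_{f_u}$ are curves and no two of them have a common component. Removing finitely many points from a component of $S_{f_u}$, we obtain an irreducible curve $\Gamma_u$ which is open in $\bigcup_{u'}S_{f_{u'}}$ and disjoint from $S_{f_{u'}}$ for $u'\neq u$.

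Next we successively choose $g_v\in H'_{b_v}$, satisfying the analogue of Lemma \ref{curves}(1), such that the sets $\Gamma_u\cap S^{g_v}$ are finite, non-empty and pairwise disjoint. This is possible by parts (2) and (3) of the lemma. Pick $t^0_{uv}\in\Gamma_u\cap S^{g_v}$, and put $f^0=\bigoplus_uf_u$ and $g^0=\bigoplus_vg_v$.

By construction, $t=t^0_{uv}$ is an isolated point of $S_{f^0}\cap S^{g^0}$. The space $\Hom(C_{f^0},X_t)$ is spanned by a surjection $\varphi^0_{uv}$ from the summand $C_{f_u}$. The space $\Hom(X_t,Y_{g^0})$ is spanned by an injection $\psi^0_{uv}$ into the summand $Y_{g_v}$. So $\psi^0_{uv}\varphi^0_{uv}$ is a non-zero element of the summand $\Hom(C_{f_u},Y_{g_v})$, and these $kl$ compositions are linearly independent.

Now let $\mathcal{Z}\subset H\times S^{kl}$ be the set of all $(f,g,(t_{uv}))$ satisfying the $2kl$ equations
$$\det\Hom(f,X_{t_{uv}})=0,\qquad\det\Hom(X_{t_{uv}},g)=0.$$
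Let $\mathcal{Z}'$ be an irreducible component containing $z^0=(f^0,g^0,(t^0_{uv}))$. As $\dim S^{kl}=2kl$, we have $\dim\mathcal{Z}'\geq\dim H$. The point $z^0$ is isolated in its fibre over $H$. By the theorem on fibre dimensions, $\mathcal{Z}'$ therefore dominates $H$.

On $\mathcal{Z}'$, the columns of the adjugate matrix of $\Hom(f,X_{t_{uv}})$ lie in the kernel $\Hom(C_f,X_{t_{uv}})$. At $z^0$ this kernel is one-dimensional, so some column is non-zero there. This column defines homomorphisms $\varphi_{uv}:P(a^+)\to X_{t_{uv}}$ with $\varphi_{uv}f=0$, which depend regularly on the point of $\mathcal{Z}'$ and specialize to a non-zero multiple of $\varphi^0_{uv}$. In the same way we obtain $\psi_{uv}:X_{t_{uv}}\to I(b^-)$ with $g\psi_{uv}=0$.

The $kl$ elements $\psi_{uv}\varphi_{uv}$ of $\Hom(C_f,Y_g)$ are linearly independent at $z^0$, hence on a dense open subset of $\mathcal{Z}'$. Its image in $H$ is dense, which proves the lemma.
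\end{proof}

\begin{proof}[Proof of Proposition \ref{surface}] By Lemma \ref{approx}, $\theta=\sum_\nu c_\nu b_\nu$ with $c_\nu>0$ and adapted $b_\nu$. Put
$$a_l=\sum_\nu\lfloor lc_\nu\rfloor b_\nu,\qquad n_l=\sum_\nu\lfloor lc_\nu\rfloor,\qquad c=\sum_\nu c_\nu.$$
Then $a_l$ is a sum of $n_l$ adapted weights, $a_l/l\to\theta$ and $n_l/l\to c$. Fix a large $l$ and any $f\in H_{a_l}$. For large $k$, apply Lemma \ref{bezout} and Corollary \ref{upper} to a general $g\in H'_{a_k}$. This gives
$$n_kn_l\leq|C_f|^2+\max_W(-a_k(W)),$$
where $W$ runs over the factor representations of $C_f$. These have only finitely many dimension vectors. Dividing by $k$ and letting $k\to\infty$, we find a factor representation $W$ with $\theta(W)\leq-cn_l\leq-c^2l/2$. So $\theta$ is deficient.
\end{proof}

\section{Uniform expansion and strict wildness}\label{s7}

We prove the two parts of Theorem \ref{strict}.

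\emph{Expansion implies strict wildness.} By Proposition \ref{converse}, some $\Theta-\tau\kappa$ is deficient. We can therefore work over $K$ and apply Proposition \ref{construct}. At a stable representation $V$, the local dimension of the moduli space is at most $\dim\Ext^1(V,V)$. Indeed, tangent vectors to $R_\bd$ at $V$ are cocycles, and the coboundaries form a space of dimension $\dim G_\bd-1$. So, for some $c>0$, there are linear $c$-expanders $V$ of arbitrarily large dimension with
$$\dim\Ext^1(V,V)\geq c|V|^2.$$

If $U\subset V$ is a maximal subrepresentation, then $V/U$ has some dimension vector $\bi$, and
$$\mu(V)-\mu(U)=\frac{\kappa(\bi)}{\kappa(V)}\bigl(\mu(\bi)-\mu(U)\bigr)\leq\frac{cm}{\kappa(V)}$$
for a positive integer $m$ independent of $V$, since slopes are bounded. We assume $|V|>m+1$. Call a non-zero subrepresentation $U\subset V$ \emph{large} if $\mu(V)-\mu(U)\leq cm/\kappa(V)$. By (\ref{linear}), large subrepresentations have codimension at most $m$. Every maximal subrepresentation contains a large stable one, namely a minimal one among its subrepresentations of maximal slope.

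Let $U$ be large and stable. The image of a non-zero homomorphism $U\to V$ has slope at least $\mu(U)$, so it is large. Thus the linear space $\Hom(U,V)$ meets the cone of linear maps $U\to V$ of rank at most $|V|-m-1$ only in zero. This cone has codimension $(|U|-|V|+m+1)(m+1)$, and therefore
$$\dim\Hom(U,V)\leq(m+1)^2.$$

Suppose that the large stable subrepresentations fall into finitely many isomorphism classes, represented by $U_1,\ldots,U_r$. Let $T$ be a simple representation. Every non-zero $\pi:V\to T$ satisfies $\pi h=0$ for some $j$ and some non-zero $h:U_j\to V$. For fixed $h$, these $\pi$ lie in a space of dimension at most $m$. Counting dimensions gives $\dim\Hom(V,T)\leq(m+1)^2+m$. This bounds the top of $V$, hence its projective cover, and hence $|V|$.

For sufficiently large $|V|$, there are thus infinitely many isomorphism classes of large stable subrepresentations. We choose non-isomorphic ones $X$ and $Y$ of the same dimension vector. By stability, $\Hom(X,Y)=0=\Hom(Y,X)$, and both have endomorphism ring $K$.

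An extension is described by one linear map for each arrow, so $\dim\Ext^1(W,W')\leq|Q_1||W||W'|$ for all $W,W'$. The exact sequences
\begin{gather*}
\Ext^1(V/X,V)\to\Ext^1(V,V)\to\Ext^1(X,V),\\
\Ext^1(X,Y)\to\Ext^1(X,V)\to\Ext^1(X,V/Y)
\end{gather*}
now give $\dim\Ext^1(X,Y)\geq c|V|^2-2m|Q_1||V|$, which is at least $3$ for large $|V|$.

The last step is classical, compare \cite{Ri}. Choose cocycles $\xi_1,\xi_2,\xi_3$ with independent classes in $\Ext^1(X,Y)$. Send a Kronecker representation $T_1,T_2,T_3:M\to M'$ to the extension of $X\otimes M$ by $Y\otimes M'$ with cocycle $\sum_r\xi_r\otimes T_r$. This functor is exact, and its non-zero values are semistable of slope $\mu(X)$. A homomorphism between two such extensions respects the subrepresentations of the form $Y\otimes M'$, since $\Hom(Y,X)=0$. It thus induces a pair of linear maps on the multiplicity spaces, by which it is determined, since $\Hom(X,Y)=0$. Compatibility with the extension classes means that this pair commutes with the $T_r$. So the functor is fully faithful.

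\emph{A strictly wild algebra without expansion.} Let $Q$ have vertices $1,2$, arrows $\alpha,\beta:1\to2$, loops $x_1,x_2,x_3$ at $1$, and loops $y_1,y_2,y_3$ at $2$. Composing arrows as maps, let $A$ be the $13$-dimensional algebra given by the relations
$$x_rx_s=0,\quad y_ry_s=0,\quad\alpha x_r=0,\quad y_r\beta=0,\quad\beta x_r=y_r\alpha\qquad(1\leq r,s\leq3).$$
Given $T_1,T_2,T_3:M\to M'$, put $V_1=V_2=M\oplus M'$. Let $\alpha$ and $\beta$ be the projections onto $M$ and $M'$. Let both $x_r$ and $y_r$ act as $T_r$ on $M$ and as zero on $M'$. This satisfies the relations. A homomorphism between two such representations has the same component at both vertices, since $\alpha+\beta$ is the identity. This component commutes with the two projections and with the $T_r$. So we have a fully faithful exact functor, and $A$ is strictly wild.

Now let $\mu$ be any slope function, and let $V$ be a stable representation over $K$. We claim that all loops act as zero. If $V$ is supported at one vertex, it is simple and the claim is clear. Otherwise, put $\theta=\Theta-\mu(V)\kappa$ and $\theta_i=\theta(\bi)$. The subrepresentation $(0,V_2)$ shows that $\theta_2<0<\theta_1$. Fix $r$, and write $x=x_r$, $y=y_r$ and $w=\beta x=y\alpha$ for the maps in $V$. By the relations,
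$$U=({\rm im}\,x,{\rm im}\,w)\quad\text{and}\quad U'=(\ker w,\ker y)$$
are subrepresentations. We have $U\neq V$ and $U'\neq0$, because $x$ and $y$ are nilpotent. The rank of $w$ is at most that of $x$ and that of $y$, so
$$0\geq\theta(U)=\theta_1{\rm rk}\,x+\theta_2{\rm rk}\,w\geq\theta_1{\rm rk}\,w+\theta_2{\rm rk}\,y=\theta(V/U')\geq0.$$
Equality holds throughout, and stability forces $U=0$ and $U'=V$. Thus $x=0$ and $y=0$, as claimed.

All stable representations are therefore representations of the Kronecker quiver with the two arrows $\alpha,\beta$, whose non-empty moduli spaces have dimension $1-(d_1-d_2)^2\leq1$. By Proposition \ref{construct} over $K$, no weight $\Theta-\tau\kappa$ is deficient. By Proposition \ref{converse}, there is no uniform expander. This finishes the proof of Theorem \ref{strict}.

\section{Proof of the main result and concluding remarks}\label{s8}

To prove Theorem \ref{main}, consider the additional condition
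\begin{center}$(*)$\quad $\Theta-\tau\kappa$ is deficient for some $\tau\in\mathbb{R}$.\end{center}
The implications $(3)\Rightarrow(1)\Rightarrow(2)$ and $(5)\Rightarrow(4)$ are immediate. Propositions \ref{converse} and \ref{surface} give $(2)\Rightarrow(*)$ and $(4)\Rightarrow(*)$. Proposition \ref{construct} gives $(*)\Rightarrow(3)$. Applied to $A\otimes_FK$, it also gives $(*)\Rightarrow(5)$. So all conditions are equivalent, and the theorem is proved.

{\bf Remarks:}
\begin{itemize}
\item Suppose that two slope functions differ by at most $c/3$ on all dimension vectors. Then a linear $c$-expander for one of them is a linear $(c/3)$-expander for the other. By Theorem \ref{main}, uniform expansion is therefore an open condition on $(\Theta,\kappa)$. So is the existence of a two-parameter family of stable representations, although a given family may become unstable under an arbitrarily small perturbation.
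\item The conclusion of Theorem \ref{rays} can fail in the presence of relations. Take vertices $1,2,3$ and three arrows each from $1$ to $2$ and from $2$ to $3$, subject to the commutativity relations (the Beilinson algebra of $\mathbb{P}^2$). Let $F=K$, $\bd=(1,1,1)$, $\Theta(\be)=e_1-e_3$ and $\kappa(\be)=|\be|$, so that $M^\mu_\bd\simeq\mathbb{P}^2$. Near a direct sum of $k$ points, representations of dimension vector $k\bd$ are given by pairs of commuting matrices. These have a common eigenvector, so they are not stable for $k\geq2$. At least the deformation of direct sums used in Section \ref{s4} thus produces no expanders here, which is why Section \ref{s5} lets the extremal argument select the dimension vectors.
\item Our proofs do not give explicit expanders, and we have not determined the optimal expansion coefficients. For quivers, Theorem \ref{rays} settles the qualitative form, along a ray, of \cite[Question 5.3]{REx}. Its quantitative form is not addressed here.
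\end{itemize}

\begin{thebibliography}{99}

\bibitem{BY} Jean Bourgain and Amir Yehudayoff.
\newblock Expansion in ${\rm SL}_2(\mathbb{R})$ and monotone expanders.
\newblock {\em Geom. Funct. Anal.}, 23(1):1--41, 2013.

\bibitem{CC} Andrew T. Carroll and Calin Chindris.
\newblock Moduli spaces of modules of Schur-tame algebras.
\newblock arXiv:1407.7775.

\bibitem{CKW} Calin Chindris, Ryan Kinser, and Jerzy Weyman.
\newblock Module varieties and representation type of finite-dimensional algebras.
\newblock {\em Int. Math. Res. Not. IMRN}, (3):631--650, 2015.

\bibitem{CB} William Crawley-Boevey.
\newblock On homomorphisms from a fixed representation to a general representation of a quiver.
\newblock {\em Trans. Amer. Math. Soc.}, 348(5):1909--1919, 1996.

\bibitem{DF} Harm Derksen and Jiarui Fei.
\newblock General presentations of algebras.
\newblock {\em Adv. Math.}, 278:210--237, 2015.

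\bibitem{Fei} Jiarui Fei.
\newblock Tropical $F$-polynomials and general presentations.
\newblock arXiv:1911.10513.

\bibitem{JR} Urban Jezernik and Markus Reineke.
\newblock Optimality of finite field dimension expanders.
\newblock arXiv:2610.32394.

\bibitem{K} A.~D. King.
\newblock Moduli of representations of finite-dimensional algebras.
\newblock {\em Quart. J. Math. Oxford Ser. (2)}, 45(180):515--530, 1994.

\bibitem{Kr} Michael Krivelevich.
\newblock Finding and using expanders in locally sparse graphs.
\newblock {\em SIAM J. Discrete Math.}, 32(1):611--623, 2018.

\bibitem{LZ} Alexander Lubotzky and Efim Zelmanov.
\newblock Dimension expanders.
\newblock {\em J. Algebra}, 319(2):730--738, 2008.

\bibitem{MP} Kaveh Mousavand and Charles Paquette.
\newblock A proof of the second brick-Brauer-Thrall conjecture for $E$-infinite algebras.
\newblock arXiv:2609.31417.

\bibitem{REx} Markus Reineke.
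\newblock Dimension expanders via quiver representations.
\newblock {\em J. Comb. Algebra}, 8(1-2):111--119, 2024.

\bibitem{RQ} Markus Reineke.
\newblock Expander representations of quivers.
\newblock arXiv:2411.15609.

\bibitem{Ri} Claus Michael Ringel.
\newblock Representations of $K$-species and bimodules.
\newblock {\em J. Algebra}, 41(2):269--302, 1976.

\bibitem{SchoSI} Aidan Schofield.
\newblock Semi-invariants of quivers.
\newblock {\em J. London Math. Soc. (2)}, 43(3):385--395, 1991.

\bibitem{Scho} Aidan Schofield.
\newblock General representations of quivers.
\newblock {\em Proc. London Math. Soc. (3)}, 65(1):46--64, 1992.

\end{thebibliography}

\end{document}
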